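\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\Q}{\mathcal Q}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\id}{id}

\title{Finiteness of Chern characters and canonical representations
for DG categories in characteristic $p$}
\author{Claude}
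\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section*{Introduction}

An automorphism of a smooth projective complex variety with trivial
canonical class multiplies the volume form by a root of unity. This is
the simplest case of the finiteness theorem for pluricanonical
representations due to Nakamura, Ueno and Deligne \cite[\S 14]{U}. The
proof uses the integral lattice in cohomology and the Hodge metric, but
the statement needs neither. A volume form is a Hochschild homology
class, and the Hochschild homology of a smooth and proper DG category
$\C$, over any field, is a finite-dimensional space on which
autoequivalences act. One can therefore ask whether a finiteness
theorem holds for $\C$. Since a functor acts through the Chern
character of its kernel, this is a question about the size of the image
of
$$
\ch:K_0(\C)\to HH_0(\C).
$$

In positive characteristic, the general results known to us only
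concern Euler characteristics. The Lefschetz formula \cite{Lu} computes
the supertrace of a functor, but does not see eigenvalues which cancel
between even and odd degrees. The numerical Grothendieck group is
finitely generated \cite{Ta}, but this says nothing about Chern
characters of numerically trivial classes.

Even the place of the volume form in Hochschild homology has been
unclear. Motivated by a conjecture of A. Kuznetsov \cite{Ku}, C. Brav,
Y. Gao and Z. Wang \cite{BGW} recently proved that in characteristic
$0$, the Hochschild homology of a smooth and proper Calabi--Yau category
of dimension $d$ lies in degrees $[-d,d]$, and that its top degree part
$HH_d\cong HH^0$ is an \'etale algebra. In characteristic $p$, they
obtain these two statements assuming Hodge-to-de Rham degeneration
together with $p>d$, respectively $p>2d-2$.

\medskip

In this paper we settle the finiteness question in characteristic $p$.
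We prove that \emph{for every smooth and proper DG category over a
finitely generated field of characteristic $p$, the Chern character has
finite image, and the group of all autoequivalences acts on Hochschild
homology through a finite group}. We also remove the degeneration
hypothesis and the bounds on $p$ from the results of \cite{BGW} just
quoted. Consequently, over any field of characteristic $p$, an
autoequivalence of a connected Calabi--Yau category multiplies the
volume form by a root of unity.

The method is $K$-theoretic, and it owes several things to earlier work.
The $t$-structures on modules over coconnective algebras are those of
R. Burklund and I. Levy \cite{BL}. Laurent extensions of $t$-structures
are used to reach negative $K$-groups as in \cite{AGH}. The exact
sequence which drives our induction is due to M. Land and G. Tamme
\cite{LT}, and the idea of trading $K$-theoretic degree for
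coconnectivity appears in A. Efimov's work on the theorem of the heart
\cite{E}. What we need in addition is a d\'evissage which is uniform in
infinite families, and a way to use it at places of bad reduction.

We should be clear about the limits of the result. We do not know a
printed source for the finiteness question in this generality. In
characteristic $0$ our local bound remains true, but it gives nothing at
archimedean places, and we do not prove that volume forms are scaled by
roots of unity. Over a field of characteristic $p$ which is not finitely
generated, we prove finiteness only for finitely generated groups of
autoequivalences.

\section{An outline of the argument.}

\subsection{The case of varieties.}

A finitely generated field of characteristic $p$ is the function field of
a normal projective variety over $\mathbb F_p$, and there are only
finitely many functions with poles bounded by a given divisor. The
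problem is therefore local. Given a discrete valuation ring $O$ with
fraction field $F$, one has to bound the denominators of Chern
characters over $F$, and to show that there are none in the case of good
reduction.

For a smooth projective variety $X$ over $F$, the bound is easy. Choose a
flat projective model $\mathcal X$. Every coherent sheaf on $X$ extends
to $\mathcal X$. The extension defines a functor
$\Perf(\mathcal X)\to\Perf(O)$, hence a linear form
$HH_0(\mathcal X/O)\to O$. Thus all Chern characters pair integrally with
one fixed $O$-submodule which spans $HH_0(X)$.

\subsection{The case of DG algebras.}

A DG algebra $A$ over $F$ can have cohomology in both positive and
negative degrees. Its modules then have no evident truncations or
subobjects, and the extension argument breaks down. Moreover, $A$ need not
have a model over $O$ which is both smooth and proper.

We avoid choosing such a model by looking at sequences of modules.
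Sequences of complexes over $O$, with morphisms of bounded denominator,
form an $F$-linear category $\Q$. Let $\varpi$ be a uniformizer. A
sequence $\sigma=(\varpi^{s_n})$ with $s_n\to\infty$ acts on $\Q$ as a new
variable, and with respect to this variable the algebra $A$ is constant.
A sequence of $A$-modules with denominators $\varpi^{s_n}$ is a module in
$\Q[1/\sigma]$. The obstruction to extending its class to $\Q$ lies in
$K_{-1}$ of the $\sigma$-torsion modules. By d\'evissage, it comes from
modules killed by an arbitrarily small fractional power of $\sigma$. This
lets us halve the numbers $s_n$ without changing the classes in $K_0$. If
they were chosen minimal, we have a contradiction.

\subsection{Plan of the paper.}

Section~\ref{prelim} contains the preliminaries. In Section~\ref{dev} we
prove the uniform d\'evissage, Proposition~\ref{devissage}.
Section~\ref{lat} is the main part of the argument; it bounds the
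denominators of classes in $K_0$ (Proposition~\ref{width}) and of their
Chern characters. The global results, Theorems~\ref{main},
\ref{functors} and~\ref{cy}, are stated and proved in
Section~\ref{final}.

\section{Categories in families.}\label{prelim}

\setcounter{subsection}{-1}
\subsection{Notation.}

Throughout, $O$ is a field or a discrete valuation ring, $F$ is its
fraction field, and $L$ is either $O$ or $F$. Complexes are graded
cohomologically, and tensor products and $\Hom$-complexes are derived. A
complex \emph{lies in degrees} $\geq m$ if its cohomology does.

A \emph{category} is a small $O$-linear stable $\infty$-category, or
equivalently, a pretriangulated DG category. We write $\D(X,Y)$ for the
complex of maps in $\D$. A sequence $\D'\to\D\to\D''$ with zero
composition is \emph{exact} if $\D'\to\D$ is fully faithful and
$\D/\D'\to\D''$ is an equivalence up to direct summands. If $\D$ is
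linear over a commutative ring containing an element $\sigma$, then
$\D[1/\sigma]$ has the same objects as $\D$ and the complexes of maps
$\D(X,Y)[1/\sigma]$. It is the quotient of $\D$ by the objects killed by
a power of $\sigma$.

A \emph{$t$-category} is a category with a bounded $t$-structure. Such a
category is idempotent complete \cite[\S 2]{AGH}. The degrees of its
objects always refer to the $t$-structure.

$K$-theory is non-connective. It only depends on the idempotent
completion, takes exact sequences to long exact sequences, and commutes
with filtered colimits \cite{BGT}. It also commutes with infinite
products \cite{KW}.

\subsection{Modules in a category.}

Fix a smooth and proper DG algebra $A$ over $L$. For an $L$-linear
category $\D$, let $\D^A$ be the category of $A$-modules in the
idempotent completion of $\D$. Put $\C=\Perf(L)^A$; this is the category
of perfect $A$-modules.

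By smoothness, the diagonal bimodule is a direct summand of a bimodule $P$
obtained from shifts of $A\otimes A$ by finitely many cones. Fix such a
$P$. Every $X\in\D^A$ is a summand of $P\otimes_AX$, and the latter is
obtained in the same way from shifts of the free module $A\otimes X$.
Therefore $\D^A\cong\C\otimes_L\D$, so that $\D\mapsto\D^A$ preserves
exact sequences and filtered colimits. By its definition, it also
preserves products. We have
\begin{equation}\label{hom}
\D^A(X,Y)=\Hom_{A\otimes A^{op}}(A,\D(X,Y)).
\end{equation}
Using $P$ again, we find an integer $e\geq0$ such that
$\Hom_{A\otimes A^{op}}(A,-)$ takes bimodules in degrees $\geq j$ to
complexes in degrees $\geq j-e$. If $\D$ is a $t$-category, the degrees
of a module $X\in\D^A$ are by definition those of its underlying object.

\subsection{Bounded products.}

Let $\D=(\D_i)_{i\in I}$ be a family of $t$-categories. Denote by
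$\prod^b\D_i\subset\prod\D_i$ the full subcategory of families $(X_i)$
which lie in degrees $[-a,a]$ for some $a$ independent of $i$. Put
$$
\Pi(\D)=\Big({\prod}^b\D_i\Big)\otimes_OL,\qquad
E_j(\D)=K_j\big(\Pi(\D)^A\big).
$$
Tensoring with $L$ either does nothing or inverts a uniformizer, so
termwise truncation makes $\Pi(\D)$ an $L$-linear $t$-category. The
construction is functorial for families of functors of \emph{bounded
amplitude}, that is, functors taking the hearts into degrees $[-a,a]$
with $a$ independent of $i$.

\begin{lemma}\label{exact}
Let $\D_i'\to\D_i\to\D_i''$ be a family of exact sequences of
$t$-categories and $t$-exact functors. Then
$\Pi(\D')\to\Pi(\D)\to\Pi(\D'')$ is exact. In particular, the groups
$E_j$ form a long exact sequence.
\end{lemma}

\begin{proof}
It suffices to treat the bounded products before tensoring with $L$.
Write $q:\D_i\to\D''_i$ for the quotient functor; its kernel is $\D'_i$.
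Let $X,Y\in\D_i$ lie in degrees $[-a,a]$. A map $qX\to qY$ is represented
by a diagram $X\to Y'\leftarrow Y$ in which $q$ inverts the second arrow.
Both arrows factor uniquely through $\tau^{\leq a}Y'$. Since $q$ is
$t$-exact, we may thus replace $Y'$ by $\tau^{\geq-a}\tau^{\leq a}Y'$.
Similarly, a map $X\to Y$ killed by $q$ is killed by some $Y\to Y'$
inverted by $q$, and the same replacement puts $Y'$ in degrees $[-a,a]$.
These bounds do not depend on $i$, so
$\prod^b\D_i/\prod^b\D'_i\to\prod^b\D''_i$ is fully faithful. Finally, an
object of $\D''_i$ in degrees $[-a,a]$ which is a summand of $qX$ is also
a summand of $q\tau^{\geq-a}\tau^{\leq a}X$.
\end{proof}

\subsection{Coconnective algebras.}

The facts in this subsection are essentially contained in \cite{BL}. We
prove them in the form we need.

\begin{defn}
A DG algebra $B$ over $O$ is \emph{basic} if it lies in degrees $\geq0$
and $H^0(B)$ is a finite product of fields. A map $B\to C$ of basic
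algebras has \emph{order} $\geq m$ if its cone lies in degrees $\geq m$.
\end{defn}

Truncation gives an algebra map $D=H^0(B)\to B$.

\begin{lemma}\label{flat}
Let $B$ be basic. If a right $B$-module $M$ and a left $B$-module $M'$
have cohomology in degrees $\geq a$ and $\geq b$, then $M\otimes_BM'$
lies in degrees $\geq a+b$.
\end{lemma}

\begin{proof}
The action map $M\otimes_DB\to M$ is surjective on cohomology and
bijective on $H^a$. Therefore its cone $M_1$ again lies in degrees
$\geq a$, and $M\to M_1$ vanishes on cohomology. Iterating, we get a
sequence $M=M_0\to M_1\to\dots$ with zero colimit. Thus $M$ is the
colimit of the fibers of the maps $M\to M_r$, and these are finite
extensions of the modules $M_l\otimes_DB$. It remains to note that
$M_l\otimes_DM'$ lies in degrees $\geq a+b$, since $D$ is semisimple.
\end{proof}

Let $T$ be a polynomial algebra over $O$ in finitely many variables, some
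of which may be inverted, and put $B_T=B\otimes_OT$. The category of all
$B_T$-modules has a $t$-structure whose non-positive part is generated by
$B_T$ under colimits and extensions. Its non-negative part consists of the
modules with cohomology in degrees $\geq0$.

\begin{lemma}\label{tstr}
For basic $B$, this $t$-structure restricts to a bounded $t$-structure on
$\Perf(B_T)$. For $T=O$, the heart consists of finite extensions of direct
summands of $B$.
\end{lemma}

\begin{proof}
The functor $\iota M=M\otimes_DB$ from $D_T$-modules to $B_T$-modules is
$t$-exact. On hearts, it has the right adjoint $H^0$, the cohomology of
the underlying complex, and it is fully faithful because $H^0\iota M=M$.

We claim that its image is closed under subobjects. Given
$U\subset\iota M$, put $M'=H^0U\subset M$, so that $\iota M'\subset U$.
Write $H^0(U/\iota M')=M''/M'\subset M/M'$. Then $\iota M''\subset U$, so
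$M''=M'$. An object of the heart with $H^0=0$ lies in degrees $\geq1$ and
therefore vanishes. Thus $U=\iota M'$.

It follows that finite extensions of the objects $\iota M$ with $M$
finitely generated form a Serre subcategory of the heart. They are
perfect, since $D_T$ is noetherian of finite global dimension. The bounded
objects whose $t$-cohomology lies in this subcategory form a thick
subcategory containing $B_T$, so they are exactly the perfect modules.
\end{proof}

\begin{lemma}\label{order}
For a map $B\to C$ of basic algebras, the base change functor
$s:\Perf(B_T)\to\Perf(C_T)$ is $t$-exact. If the map has order $\geq m$,
then for $U,V$ in the heart, the cone of $\Hom(U,V)\to\Hom(sU,sV)$ lies
in degrees $\geq m$. If $m\geq2$, then $s$ is an equivalence on hearts.
\end{lemma}

\begin{proof}
The functor is right $t$-exact by definition, and left $t$-exact by
Lemma~\ref{flat}. If $N$ is the cone of $B\to C$, the cone in question is
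$\Hom(U,V\otimes_BN)$, and $V\otimes_BN$ lies in degrees $\geq m$ by the
same lemma. For $m\geq2$, the functor on hearts is therefore fully
faithful and bijective on $\Ext^1$. Its image is closed under kernels,
cokernels and extensions. The objects with $t$-cohomology in this image
form a thick subcategory containing $C_T$, so the image is the whole
heart.
\end{proof}

For a family $B=(B_i)$ of basic algebras, we write $\Pi(B)$ and $E_j(B)$
for the category and the groups attached to the family $(\Perf(B_i))$.

\section{Uniform d\'evissage.}\label{dev}

\subsection{Split maps of large order.}

Let $\A$ be an $L$-linear $t$-category. Modules in $\A$ cannot be
truncated, but up to direct summands they can be truncated approximately.

\begin{defn}
A module $Y\in\A^A$ is \emph{$c$-banded} if there is a sequence of
modules $\dots\to Y_l\to Y_{l+1}\to\dots$, equal to $0$ for $l\ll0$ and
to $Y$ for $l\gg0$, such that $Y_l$ lies in degrees $\leq l+c$ and the
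cone $Y/Y_l$ lies in degrees $\geq l-c$.
\end{defn}

The quotient $Y_l/Y_{l-1}$ then lies in degrees $[l-c-1,l+c]$.

\begin{lemma}\label{band}
There is a constant $c$, depending only on $A$, such that every
$X\in\A^A$ is a direct summand of a $c$-banded module.
\end{lemma}

\begin{proof}
Since $A$ is perfect over $L$, the modules $A\otimes\tau^{\leq l}X$ make
any fixed shift of $A\otimes X$ banded, with a constant independent of
$\A$ and $X$.

Let $f:Y\to Y'$ be a map of $b$-banded modules. Put $h=2b+e+1$ and
$Q_l=Y'/Y'_{l+h}$. By \eqref{hom}, the complexes $\A^A(Y_l,Q_l)$ and
$\A^A(Y_l,Q_{l+1})$ lie in degrees $\geq1$. The complex of maps of
sequences $Y_\bullet\to Q_\bullet$ is the fiber of a map from the product
of the former to the product of the latter, so it also lies in degrees
$\geq1$. Therefore $f$ lifts to a map of sequences $Y_l\to Y'_{l+h}$. The
cones of these maps show that the cone of $f$ is $(b+h)$-banded.

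Applying this a fixed finite number of times, we see that $P\otimes_AX$
is $c$-banded with $c$ depending only on $A$ and $P$.
\end{proof}

Put $m_0=2c+e+3$.

\begin{lemma}\label{gap}
Let $s:\A\to\A'$ and $r:\A'\to\A$ be $t$-exact functors between
$L$-linear $t$-categories, with $rs\cong\id$. Assume that $s$ is an
equivalence on hearts, and that for $U,V$ in the heart, the cone of
$\A(U,V)\to\A'(sU,sV)$ lies in degrees $\geq m_0$. Then
$K_0(\A^A)\to K_0(\A'^A)$ is surjective.
\end{lemma}

\begin{proof}
The functor $r$ is also an equivalence on hearts, so $Z$ and $rZ$ always
lie in the same degrees. For $U,V$ in the heart, the fiber of
$r:\A'(sU,sV)\to\A(U,V)$ is the cone in the statement. By induction on the
amplitudes, if $G\in\A$ lies in degrees $\leq a$ and $Z\in\A'$ lies in
degrees $\geq b$, then the fiber of
\begin{equation}\label{fiber}
\A'(sG,Z)\to\A(G,rZ)
\end{equation}
lies in degrees $\geq m_0+b-a$.

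Take $Z\in\A'^A$. By Lemma~\ref{band}, after adding to $Z$ a module in the
image of $s$, we may assume that $rZ$ has a finite filtration whose
$l$-th quotient $G_l$ lies in degrees $[l-c-1,l+c]$. We show that
$[Z]=\sum[sG_l]$ by induction on the number of non-zero quotients. If
there are none, then $Z=0$. Otherwise let $G_l$ be the first one. Then
$Z$ lies in degrees $\geq l-c-1$. By \eqref{fiber} and \eqref{hom}, the
fiber of
$$
\A'^A(sG_l,Z)\to\A^A(G_l,rZ)
$$
lies in degrees $\geq m_0-2c-1-e=2$. Thus the map $G_l\to rZ$ lifts to a
map $sG_l\to Z$, and the inductive assumption applies to its cone.
\end{proof}

Call a map of algebras \emph{split} if it has a left inverse which is a
map of algebras.

\begin{lemma}\label{split}
Let $B_i\to B'_i$ be a family of split maps of basic algebras of order
$\geq m_0$. Then $E_j(B)\to E_j(B')$ is surjective for all $j\leq0$.
\end{lemma}

\begin{proof}
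By Lemma~\ref{order}, the functor $\Pi(B_T)\to\Pi(B'_T)$ satisfies the
assumptions of Lemma~\ref{gap} for every $T$. Hence
$E_0(B_T)\to E_0(B'_T)$ is surjective. It remains to construct a
surjection $E_j(B_{T[t^{\pm1}]})\to E_{j-1}(B_T)$, natural in $B$.

Let $\N_i$ be the kernel of the $t$-exact functor
$\Perf((B_i)_{T[t]})\to\Perf((B_i)_{T[t^{\pm1}]})$. Lemma~\ref{exact}
gives a boundary map $E_j(B_{T[t^{\pm1}]})\to E_{j-1}(\N)$, and we compose
it with the map $E_{j-1}(\N)\to E_{j-1}(B_T)$ which forgets $t$. The
latter has a section, induced by sending $X$ to the cone of
$t:X[t]\to X[t]$. By additivity, the image of this section dies in
$E_{j-1}(B_{T[t]})$, so it lies in the image of the boundary map.
\end{proof}

\subsection{Raising the order.}

Let $B\to C$ be a map of basic algebras of order $\geq m\geq1$, with cone
$N$. Put $B'=B\times_CB$. The diagonal $\delta:B\to B'$ is split and has
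cone $N[-1]$. Thus $B'$ is basic, and $\delta$ has order $\geq m+1$.

We recall the construction of \cite[\S 1]{LT} for this fiber product. Let
$\G$ be the category of triples $(X,Y,\phi)$ with $X,Y\in\Perf(B)$ and
$\phi:X\otimes_BC\to Y\otimes_BC$. The object $(B,B,\id)$ has
endomorphism algebra $B'$. Let $\wt B$ be the endomorphism algebra of
$(0,B,0)$ in the quotient of $\G$ by this object. We get a map
$B\to\wt B$ and an exact sequence
\begin{equation}\label{lt}
\Perf(B')\to\G\to\Perf(\wt B).
\end{equation}
By \cite[Main Theorem and \S 1]{LT}, the square defining $B'$ factors
through a commutative square of algebras with $\wt B$ in place of $C$,
and as a square of complexes, the latter is the canonical one with
$\wt B\cong B\otimes_{B'}B$.

\begin{lemma}\label{step}
In this situation, the following holds.
\begin{enumerate}
\item[(i)] The algebra $\wt B$ is basic, and $\wt B\to C$ has order
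$\geq m$.
\item[(ii)] For $X,Y\in\Perf(B)$, every map between their base changes to
$C$ is defined over $\wt B$, and every map $X\to Y$ which vanishes over
$C$ vanishes over $\wt B$.
\item[(iii)] For a family of such maps $B_i\to C_i$, if
$E_{j-1}(B)\to E_{j-1}(B')$ is surjective, then so is
$E_j(B)\to E_j(\wt B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By means of $\delta$, both squares are diagrams of $B$-bimodules. The
first is cartesian, hence cocartesian. We therefore get a bimodule map
$C\to\wt B$ which is a section of $\wt B\to C$, and through which
$B\to\wt B$ factors. Applying $\Hom_B(X,Y\otimes_B-)$ gives (ii).

Both projections $B'\to B$ have cone $N$, so the cone of $C\to\wt B$ is
$N\otimes_{B'}N$. It lies in degrees $\geq2m$ by Lemma~\ref{flat}. Thus
$\wt B$ is basic and $\wt B\to C$ has order $\geq2m-1\geq m$. This is
(i).

For (iii), consider the generators $S_1=(B,B,\id)$ and $S_2=(0,B,0)[1]$
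of $\G$. We have
$$
\G(S_1,S_1)=B',\quad\G(S_2,S_2)=B,\quad
\G(S_1,S_2)=N,\quad\G(S_2,S_1)=B[-1].
$$
The last two complexes lie in degrees $\geq1$, so $\End(S_1\oplus S_2)$
is basic. By Lemma~\ref{tstr}, $\G$ is a $t$-category. The first functor
in \eqref{lt} is $t$-exact, and the second one is $t$-exact after a shift
by $-1$. Lemma~\ref{exact} gives an exact sequence
$$
E_j(B')\to E_j(\G)\to E_j(\wt B)\to E_{j-1}(B')\to E_{j-1}(\G).
$$
The two projections $\G\to\Perf(B)$ and their sections $X\mapsto(X,0,0)$,
$Y\mapsto(0,Y,0)$ take hearts into degrees $[-1,1]$, as one checks on
the generators. By additivity, $E_j(\G)\cong E_j(B)^2$, and under this
identification the composition $E_j(B)\to E_j(B')\to E_j(\G)$ is the
diagonal. Our assumption thus implies that the last map of the sequence
is injective. Hence $E_j(B)^2\to E_j(\wt B)$ is surjective. It kills the
diagonal, so it is surjective on the second summand, where it is the base
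change map.
\end{proof}

\begin{prop}\label{devissage}
Let $B_i\to C_i$, $i\in I$, be a family of maps of basic algebras of order
$\geq1$, and let $\T\subset\Pi(C)$ be the thick subcategory generated by
the image of $\Pi(B)$. Then for $j\leq0$, the groups $K_j(\T^A)$ and
$E_j(B)$ have the same image in $E_j(C)$. If $I$ has one element, or if
the maps have order $\geq2$, then $E_j(B)\to E_j(C)$ is surjective for
$j\leq0$.
\end{prop}

\begin{proof}
If $I$ has one element, then $\T=\Pi(C)$. The same is true in order
$\geq2$, since $\Pi(B)\to\Pi(C)$ is then an equivalence on hearts by
Lemma~\ref{order}. So the second claim follows from the first.

We prove the first claim for families of order $\geq m$ by descending
induction on $m\leq m_0-1$. We may assume that families of split maps of
order $\geq m+1$ induce surjections on $E_j$ for all $j\leq0$: this is
Lemma~\ref{split} if $m=m_0-1$, and the inductive assumption otherwise.

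Put $B^{(0)}=B$, and let $B^{(l+1)}$ be obtained from $B^{(l)}\to C$ by
applying the construction $B\mapsto\wt B$ termwise. By
Lemma~\ref{step}~(i), all the maps $B^{(l)}\to C$ have order $\geq m$. By
(iii), the maps $E_j(B^{(l)})\to E_j(B^{(l+1)})$ are surjective for
$j\leq0$. By (ii), applied termwise, the functor
$$
\varinjlim_l\Pi(B^{(l)})\to\Pi(C)
$$
is fully faithful. Up to direct summands, its image contains $\T$.
Therefore the map $K_j(\T^A)\to E_j(C)$ factors through
$\varinjlim E_j(B^{(l)})$, which is a quotient of $E_j(B)$. The opposite
inclusion of images is obvious.
\end{proof}

\section{Denominators.}\label{lat}

In this section, $O$ is a discrete valuation ring of any characteristic,
with uniformizer $\varpi$ and residue field $\kappa$. Except in
Proposition~\ref{good}, we take $L=F$. Thus $A$ and $\C$ are only defined
over $F$.

\subsection{Width.}

The algebra $A^+=A\times F$ is smooth and proper. By \cite[\S 2]{TV}, it
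is therefore a homotopy retract of a finite cell algebra
$$
R=F\langle x_1,\dots,x_q\rangle,\qquad
dx_l\in F\langle x_1,\dots,x_{l-1}\rangle.
$$
Fix the maps $A^+\to R\to A^+$. The extra factor $F$ takes care of
idempotents. Indeed, an action of $R$ on an object of a category $\D$
restricts to $A^+$, and the idempotent $(1,0)$ cuts out an object of
$\D^A$. Conversely, every object of $\D^A$ arises in this way: add a
complement to get an object of $\D$, and let $A^+$ act on the complement
through $F$. Since $R$ is cofibrant, any homotopy class of maps from $R$
to a DG algebra over $F$ is represented by a homomorphism.

\begin{defn}
A \emph{lattice of width} $\leq s$ is a bounded complex $M$ of finitely
generated free $O$-modules with a homomorphism
$\rho:R\to\End(M)\otimes_OF$ such that $\varpi^s\rho(x_l)\in\End(M)$ for
all $l$. It defines an object of $\C$, hence a class in $K_0(\C)$. The
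\emph{width} $w(\alpha)$ of a class $\alpha\in K_0(\C)$ is the least
$s\geq1$ such that $\alpha$ is the class of a lattice of width $\leq s$.
\end{defn}

Every class is the class of an object, so $w(\alpha)$ is finite. For a
sequence $s=(s_n)$ of positive integers, write
$\varpi^s=(\varpi^{s_n})\in\prod_nO$, and put
$$
\U(s)=\Big(\prod_n\Perf(O)\Big)[1/\varpi^s],\qquad
\Q=\Big({\prod_n}^b\Perf(O)\Big)\otimes_OF.
$$
These categories are $F$-linear and have evaluation functors to
$\Perf(F)$, one for each $n$. The endomorphism algebra of $(M_n)$ in
$\U(s)$ is $(\prod\End(M_n))[1/\varpi^s]$. Therefore any sequence of
classes $\alpha_n$ with $w(\alpha_n)\leq s_n$ is the sequence of
evaluations of a class in $K_0(\U(s)^A)$.

The complexes $M_n$ may have unbounded amplitude. The following lemma
corrects this.

\begin{lemma}\label{fold}
For every class in $K_0(\U(s)^A)$, there is a class in
$K_0(\Q[1/\varpi^s]^A)$ with the same evaluations in $K_0(\C)$.
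\end{lemma}

\begin{proof}
Let $\Lambda=O[u^{\pm1}]$ with $\deg u=2$. We first show that for any
category $\D$, the map $K_0(\D)\to K_0(\D\otimes\Lambda)$ has a left
inverse natural in $\D$. The module $O=O[u]/u$ has zero class in
$K_0(O[u])$, so its class in the category of $u$-torsion modules is
$\partial\xi$ for some $\xi\in K_1(\Lambda)$. Given
$y\in K_0(\D\otimes\Lambda)$, take $\partial(y\cdot\xi)$ and forget the
action of $u$. If $y$ comes from $x\in K_0(\D)$, the result is $x$.

Next, the functor
$$
\Q[1/\varpi^s]\otimes\Lambda\to\Big(\prod_n\Perf(\Lambda)\Big)[1/\varpi^s]
$$
is fully faithful, both sides being idempotent completed. Indeed, for
sequences $(X_n)$, $(Y_n)$ of bounded amplitude, the complexes
$\Hom(X_n,Y_n)$ have bounded amplitude, so tensoring with $\Lambda$
commutes with their product. A perfect complex $M$ over $O$ is the sum of
its shifted cohomology modules, so that
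$M\otimes\Lambda\cong M'\otimes\Lambda$ with $M'$ in degrees $[0,1]$.
Hence termwise tensoring with $\Lambda$ defines a functor
$\U(s)\to\Q[1/\varpi^s]\otimes\Lambda$ compatible with evaluations. Apply
it to the given class, and then apply the left inverse for
$\D=\Q[1/\varpi^s]^A$.
\end{proof}

\subsection{The bound.}

\begin{prop}\label{width}
The function $w$ is bounded on $K_0(\C)$.
\end{prop}

\begin{proof}
Assume not, and choose classes $\alpha_n$ with
$s_n=w(\alpha_n)\to\infty$. Let $\N$ and $\V$ be the categories $\Pi$
attached to the constant sequences whose terms are, respectively, the
category of perfect torsion complexes over $O$, and $\Perf(F)$. By
Lemma~\ref{exact}, we have an exact sequence
\begin{equation}\label{les}
K_0(\Q^A)\to K_0(\V^A)\xrightarrow{\ \partial\ }
K_{-1}(\N^A)\to K_{-1}(\Q^A).
\end{equation}
By Lemma~\ref{fold}, there is a class $\alpha\in K_0(\V^A)$ with
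evaluations $\alpha_n$ which comes from $\Q[1/\varpi^s]$. Then
$\partial\alpha$ comes from the subcategory $\T\subset\N$ of objects
killed by a power of $\varpi^s$.

For each integer $N\geq1$, put $\sigma_{N,n}=\varpi^{\lceil s_n/N\rceil}$
and $\sigma_N=(\sigma_{N,n})_n$. Let $\Q_N$ be the category $\Pi$ attached
to the sequence of bounded derived categories of finitely generated
$O/\sigma_{N,n}$-modules. The natural functor $\Q_N\to\N$ is induced by
the maps of basic algebras
$$
\End_{O/\sigma_{N,n}}(\kappa)\to\End_O(\kappa).
$$
They are bijective on $H^0$ and injective on $H^1$, so they have order
$\geq1$. An object $X\in\T$ is killed by some power $\sigma_N^a$. It is
therefore a summand of the cone of $\sigma_N^a:X\to X$, which is a finite
extension of copies of the cone of $\sigma_N$. The latter comes from
$\Q_N$. Thus $\T$ lies in the thick subcategory generated by the image of
$\Q_N$, and by Proposition~\ref{devissage}, $\partial\alpha$ is the image
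of a class
$$
\beta_N\in K_{-1}(\Q_N^A).
$$
By \eqref{les}, $\beta_N$ dies in $K_{-1}(\Q^A)$.

We now treat all $N$ at once. Put $\wh\Q=\prod_N\Q$, let
$\sigma=(\sigma_N)$, and let $\wh\T\subset\wh\Q$ consist of the objects
killed by a power of $\sigma$. The functor $\prod_N\Q_N\to\wh\Q$ lands in
$\wh\T$. Since $K$-theory commutes with products, the classes $\beta_N$
define a class in $K_{-1}(\wh\T^A)$, and this class dies in
$K_{-1}(\wh\Q^A)$. It is therefore the boundary of some
$$
\gamma\in K_0(\wh\Q[1/\sigma]^A).
$$
The $N$-th projection maps the exact sequence
$\wh\T\to\wh\Q\to\wh\Q[1/\sigma]$ to $\N\to\Q\to\V$, so the image
$\gamma_N\in K_0(\V^A)$ of $\gamma$ satisfies
$\partial\gamma_N=\partial\alpha$. By \eqref{les}, $\alpha-\gamma_N$
comes from $K_0(\Q^A)$. Adding to $\gamma$ a class from
$K_0(\wh\Q^A)=\prod_NK_0(\Q^A)$, we may assume that $\gamma_N=\alpha$ for
all $N$.

Represent $\gamma$ by an action of $R$ on an object $(M_{N,n})$ of
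$\wh\Q[1/\sigma]$, where the $M_{N,n}$ are bounded complexes of finitely
generated free $O$-modules. This action is a homomorphism
$$
R\to\Big(\prod_N\Big(F\otimes_O\prod_n\End(M_{N,n})\Big)\Big)[1/\sigma].
$$
The algebra $R$ has finitely many generators. Hence there is an integer
$a\geq1$, \emph{independent of $N$}, and there are integers $b_N\geq0$,
such that $M_{N,n}$ is a lattice of width $\leq a\lceil s_n/N\rceil+b_N$.
Its class is $\alpha_n$. Taking $N=2a$, we obtain$$
s_n=w(\alpha_n)\leq s_n/2+a+b_{2a}
$$
for all $n$. This contradicts $s_n\to\infty$.
\end{proof}

\subsection{Chern characters.}

Let $\lambda:HH(\C/L)\to L$ be a map of complexes. The Chern character,
the K\"unneth isomorphism and $\lambda$ give a map
$$
\ch_\lambda:K(\D^A)\to HH(\C/L)\otimes_LHH(\D/L)\to HH(\D/L).
$$
It is natural in $\D$ and compatible with the long exact sequences. For
$\D=\Perf(L)$, it is $\lambda\circ\ch$.

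\begin{prop}\label{bounded}
For any $\lambda$, the subgroup $\ch_\lambda(K_0(\C))\subset F$ is
contained in $\varpi^{-b}O$ for some $b$.
\end{prop}

\begin{proof}
It suffices to bound $\ch_\lambda$ on any sequence of classes. By
Proposition~\ref{width}, such a sequence comes from $K_0(\U^A)$, where
$\U=(\prod_n\Perf(O))\otimes_OF$. The evaluation map on $HH_0(\U/F)$
factors as
$$
HH_0(\U/F)=HH_0\Big(\prod_n\Perf(O)\Big/O\Big)\otimes_OF\to
\Big(\prod_nO\Big)\otimes_OF\subset\prod_nF,
$$
so its image consists of bounded sequences.
\end{proof}

\begin{prop}\label{good}
Let $L=O$, so that $A$ is smooth and proper over $O$. Then for any
$\lambda:HH(\C/O)\to O$, we have
$\ch_\lambda(K_0(\C\otimes_OF))\subset O$, where $\C\otimes_OF$ is taken
idempotent complete.
\end{prop}

\begin{proof}
Let $\N\subset\Perf(O)$ be the subcategory of torsion complexes. The
kernel of $\partial:F=HH_0(F/O)\to HH_{-1}(\N/O)$ is $O$. Take
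$\alpha\in K_0(\Perf(F)^A)$. By Proposition~\ref{devissage} for the
single map $\kappa\to\End_O(\kappa)$, the class
$\partial\alpha\in K_{-1}(\N^A)$ comes from $\Perf(\kappa)^A$. Therefore
$\partial\ch_\lambda(\alpha)$ comes from $HH_{-1}(\kappa/O)=0$.
\end{proof}

\section{Finiteness theorems.}\label{final}

We now let $\C$ be a smooth and proper DG category over a field $k$, that
is, the category of perfect modules over a smooth and proper DG algebra
$A$. Hochschild homology is taken over $k$.

\begin{theorem}\label{main}
If $k$ is a finitely generated field of characteristic $p>0$, then the
Chern character $\ch:K_0(\C)\to HH_0(\C)$ has finite image.
\end{theorem}

\begin{proof}
Choose a normal projective variety $V$ over $\mathbb F_p$ with function
field $k$. A smooth and proper DG algebra over a filtered colimit of rings
descends to a smooth and proper DG algebra over one of them \cite{To}.
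Thus $A$ comes from a smooth and proper algebra $A_Z$ over $Z$, where
$U=\operatorname{Spec}Z$ is a dense open subset in $V$. The complex
$HH(A_Z/Z)$ is perfect. Shrinking $U$, we may assume that it is a finite
sum of shifts of $Z$. The summands in degree $0$ give coordinates
$\lambda_1,\dots,\lambda_h$ on $HH_0(\C)$.

By Proposition~\ref{good}, the rational functions
$\lambda_l(\ch\alpha)$, $\alpha\in K_0(\C)$, have no poles along prime
divisors meeting $U$. By Proposition~\ref{bounded}, their poles along
each of the finitely many other prime divisors are bounded independently
of $\alpha$. So all these functions lie in $H^0(V,\mathcal O_V(D))$ for
one Weil divisor $D$, and this is a finite-dimensional vector space over
$\mathbb F_p$.
\end{proof}

\begin{theorem}\label{functors}
Let $k$ have characteristic $p>0$.
\begin{enumerate}
\item[(i)] If $k$ is finitely generated, then the $k$-linear DG
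endofunctors of $\C$ induce only finitely many endomorphisms of
$HH_\bullet(\C)$. In particular, the group of autoequivalences acts
through a finite group.
\item[(ii)] For arbitrary $k$, any finitely generated group of
autoequivalences acts on $HH_\bullet(\C)$ through a finite group, and the
eigenvalues of any endofunctor are algebraic over $\mathbb F_p$.
\end{enumerate}
\end{theorem}

\begin{proof}
Endofunctors are given by perfect $A$-bimodules, and the action of a
bimodule on $HH_\bullet(\C)$ is determined by its Chern character in
$HH_0(A\otimes A^{op})$ \cite{Sh}. So (i) is Theorem~\ref{main} for
$A\otimes A^{op}$. By \cite{To}, the algebra $A$ and any finite set of
perfect bimodules are defined over a finitely generated subfield of $k$.
By (i), the corresponding endomorphisms generate a finite monoid. This
gives (ii).
\end{proof}

To apply this to volume forms, we need to know that they span a line. The
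following is proved in \cite{BGW} in characteristic $0$, by reduction to
large primes.

\begin{prop}\label{trace}
Let $k$ be any field. Let $X\in\C$, and let $f\in\Ext^{-m}(X,X)$, where
either $m>0$, or $m=0$ and $f$ is nilpotent. Then the class
$\tau(f)\in HH_m(\C)$ of the Hochschild chain $f$ is zero.
\end{prop}

\begin{proof}
Let $k[x]$ be the free algebra on a generator of degree $-m$. The map $f$
makes $X$ a module over $A\otimes k[x]$. Its cohomology is
finite-dimensional with a nilpotent action of $x$, so as a $k[x]$-module,
it lies in the thick subcategory generated by $k$. This subcategory is
$\Perf(C)$, where $C=\End_{k[x]}(k)$ has cohomology $k\oplus k[-m-1]$.

An object $(X,f)\in\Perf(C)^A$ defines a functor $\Perf(k[x])\to\C$, and
$\tau(f)$ is the image of $\tau(x)$. By additivity of Hochschild
homology, $\tau$ is therefore a homomorphism on $K_0(\Perf(C)^A)$. By
Proposition~\ref{devissage} with $O=k$ for the single map $k\to C$, this
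group is generated by objects with $f=0$.
\end{proof}

Say that $\C$ is \emph{Calabi--Yau of dimension $d$} if its Serre bimodule
is isomorphic to $\Delta[d]$, where $\Delta$ is the diagonal bimodule.
Then $HH^q(\C)\cong HH_{d-q}(\C)$. If $\C$ is \emph{connected}, that is,
$HH^0(\C)=k$, then $HH_d(\C)$ is a line. The action of autoequivalences on
this line is the \emph{canonical representation}.

\begin{theorem}\label{cy}
Let $\C$ be a smooth and proper Calabi--Yau category of dimension $d$ over
a field $k$ of characteristic $p>0$.
\begin{enumerate}
\item[(i)] We have $HH^q(\C)=0$ unless $0\leq q\leq2d$, and $HH_i(\C)=0$
unless $|i|\leq d$. The algebra $HH^0(\C)$ is \'etale over $k$. In
particular, an indecomposable $\C$ over an algebraically closed field is
connected.
\item[(ii)] If $\C$ is connected, its canonical representation takes
values in roots of unity. It has finite image if $k$ is finitely
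generated.
\end{enumerate}
\end{theorem}

\begin{proof}
We deduce (i) from Proposition~\ref{trace} by the argument of
\cite[\S 2]{BGW}. The category of perfect $A$-bimodules is smooth, proper
and Calabi--Yau of dimension $2d$. Serre duality for its object $\Delta$
gives a perfect pairing
$$
HH^q(\C)\times HH^{2d-q}(\C)\to k,\qquad(a,b)\mapsto\theta(\tau(ba)),
$$
where $\theta$ is a linear form on $HH_{-2d}(A\otimes A^{op})$. The class
$b\otimes1\in HH^\bullet(A\otimes A^{op})$ acts on $\Delta$ by $b$. Hence
$\tau(ba)$ is, up to sign, the cap product of $b\otimes1$ with $\tau(a)$,
and $\tau(a)=0$ implies $a=0$.

By Proposition~\ref{trace}, $HH^q(\C)$ therefore vanishes for $q<0$ and
$HH^0(\C)$ is reduced. The remaining bounds follow from the pairing and
from $HH^q\cong HH_{d-q}$. Since the same argument applies after any
extension of $k$, the algebra $HH^0(\C)$ is \'etale. Claim (ii) follows
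from Theorem~\ref{functors}.
\end{proof}

\end{document}
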